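\documentclass[10pt,centertags]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\Ga}{\Gamma}
\newcommand{\ga}{\gamma}
\newcommand{\eps}{\epsilon}
\newcommand{\Hk}{\mathcal{H}^k}
\newcommand{\norm}[1]{\left\|#1\right\|}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\vol}{Vol}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\injrad}{injrad}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\hd}{hd}

\begin{document}

\title{A short proof of homological vanishing above the critical index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Connell, McReynolds and Wang proved that, from a critical degree on, the homology of a manifold of bounded non-positive curvature comes from its thin part. They shrink a cycle with the \emph{natural flow} and then apply a version of Gromov's mass vanishing theorem. We give a short proof that keeps the flow and replaces the second step by a union bound and the pigeonhole principle. We round the vertices of the cycle to a net, using balls of random radii, after which every simplex either vanishes or lies in the thin part. The same argument gives the dual statement in cohomology.
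\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the way conformal densities restrict the topology of a non-positively curved manifold. Throughout, $X$ is an $n$--dimensional \textbf{Hadamard space}, meaning a complete simply connected Riemannian manifold of non-positive curvature, and its sectional curvatures lie in $[-a^2,0]$ for some $a>0$. We let $\Ga<\mathrm{Isom}(X)$ be discrete and torsion-free, not necessarily finitely generated, with quotient map $\pi\colon X\to M=X/\Ga$. The \textbf{$\eps$--thin part} of $M$ is $M_\eps=\{x\in M:\injrad(x)<\eps\}$.

\subsection{The Critical Index}

Fix $o\in X$, and for $\theta\in\partial_\infty X$ let $B_\theta$ be the Busemann function with $B_\theta(o)=0$. For $\delta>0$, a \textbf{$\delta$--conformal density} is a family $\mu=\{\mu_x\}_{x\in X}$ of nonzero finite Borel measures on $\partial_\infty X$ with
\[
\mu_{\ga x}=\ga_*\mu_x\quad(\ga\in\Ga),\qquad d\mu_x(\theta)=e^{-\delta B_\theta(x)}\,d\mu_o(\theta).
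\]
The \textbf{$k$--trace} $\tr_k$ of a symmetric bilinear form on $T_xX$ is the least trace of its restriction to a $k$--plane, that is, the sum of its $k$ lowest eigenvalues. As in \cite[\S 3.2]{CMW}, let $j_X(\mu)$ be the least $k\le n$ for which
\begin{equation}\label{eq:index}
\tau_k:=\inf\{\tr_k\nabla dB_\theta(x)\,:\,x\in X,\ \theta\in\supp\mu_o\}>\delta,
\end{equation}
or $n+1$ if there is none. The \textbf{critical index} $j_X(\Ga)$ is the infimum of $j_X(\mu)$ over all conformal densities.

\subsection{Homological Dimension}

Our purpose is to give a short proof of the main theorem of Connell--McReynolds--Wang \cite[Thm 1.6]{CMW}. Here $\V$ is the flat bundle on $M$ defined by an arbitrary $\Z\Ga$--module $V$. This includes all $R\Ga$--modules, for any coefficient ring $R$.

\begin{theorem}[Relative Homological Vanishing]\label{thm:main}
For all $\eps>0$, all $k\ge j_X(\Ga)$ and all $\V$, the inclusion $M_\eps\subset M$ induces a surjection $H_k(M_\eps;\V)\to H_k(M;\V)$.
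\end{theorem}

The first result of this type is due to Kapovich \cite{Kap}, who treated real hyperbolic space by iterating the natural map of Besson--Courtois--Gallot \cite{BCG}. Connell--Farb--McReynolds \cite{CFM} carried his method to other rank one spaces, and \cite{CMW} reached the general case by replacing the map with a flow. These proofs have two steps: a $k$--cycle is deformed until its volume is small, and a cycle of small volume is shown to be trivial relative to the thin part.

The second step is the long one. It is the mass vanishing theorem, which goes back to Gromov \cite[\S 5.32]{Gro} and is proved in the required form by \cite[\S\S 6--7]{Kap} together with the appendix of \cite{CMW}. That proof builds a cover whose radii follow the injectivity radius, a Lipschitz partition of unity, a map to the nerve, and a controlled homotopy inverse defined by barycenters. It then applies the Federer--Fleming deformation in the nerve.

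We keep the first step of \cite{CMW}, and prove it again in Lemma \ref{lem:flow}. We use none of the constructions of the second step. Instead, we place balls with independent random radii around the points of a net, and send each point of $M$ to the center of the first ball containing it. A set of size $\rho$ is cut by $k$ of the bounding spheres with probability $O(\rho^k)$. So if a cycle has small $k$--volume, the radii can be chosen so that this map takes at most $k$ values near each point of the cycle. A small $k$--simplex has $k+1$ vertices, and two of them must go to the same center. In $X$, either they go to the same point and the simplex collapses, or they go to two nearby points of one orbit and the simplex lies over the thin part.

These devices have been used for other purposes. Partitions by balls of random radii are standard in metric embedding theory; see Abraham--Bartal--Neiman \cite{ABN} and Naor--Neiman \cite[\S 2]{NN}. Lemma \ref{lem:radii} is an easy bounded-geometry case of the principle that small Hausdorff content forces small Urysohn width, proved in general by Liokumovich--Lishak--Nabutovsky--Rotman \cite{LLNR} and Papasoglu \cite{Pap}. Discarding simplices with a repeated label is the mechanism of simplicial approximation and of Gromov's amenable reduction lemma, which Alpert \cite{Alp} combined with volume estimates. None of these results is needed below.

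\subsection{Cohomological Dimension}

The three lemmas behind Theorem \ref{thm:main} also prove its dual.

\begin{theorem}[Relative Cohomological Vanishing]\label{thm:co}
For all $\eps>0$, all $k\ge j_X(\Ga)$ and all $\V$, the restriction $H^k(M;\V)\to H^k(M_\eps;\V)$ is injective.
\end{theorem}

\begin{corollary}[Dimension Bounds]\label{cor:dim}
Suppose that the injectivity radius of $M$ has a positive lower bound, or that $X$ has pinched negative curvature and $\Ga$ contains no parabolics. Then $\hd_R(\Ga)\le\cd(\Ga)\le j_X(\Ga)-1$.
\end{corollary}

The bound on the homological dimension $\hd_R$ is \cite[Cor 1.8]{CMW}. The bounds on the cohomological dimension $\cd$ in \cite[Thm 1.10, Cor 1.12]{CMW} assume subexponential growth of the mass of $\mu_x$ or finiteness of the Bowen--Margulis measure. Neither is assumed here.

\subsection*{Outline of Paper.}

The volume contraction is proved in \S\ref{sec:flow}, and the proof of Theorem \ref{thm:main} is completed in \S\ref{sec:hom}. Theorem \ref{thm:co} and Corollary \ref{cor:dim} are deduced in \S\ref{sec:co}, which plays no part in the main proof.

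\section{The natural flow}\label{sec:flow}

Since $M$ has no homology or cohomology above degree $n$, we fix from now on an integer $k$ with $j_X(\Ga)\le k\le n$, and a $\delta$--conformal density $\mu$ with $j_X(\mu)\le k$. By \cite{HI}, each $B_\theta$ is $C^2$, with $\norm{\nabla B_\theta}=1$ and with the eigenvalues of $\nabla dB_\theta$ in $[0,a]$. In particular $\tau_k$ is nondecreasing in $k$, so \eqref{eq:index} holds for our $k$. Put $c=\delta(\tau_k-\delta)>0$.

For a $C^1$ map $F$, let $\Jac_kF(x)$ be the maximum of $\norm{dF(e_1)\wedge\dots\wedge dF(e_k)}$ over orthonormal $k$--frames at $x$. The next lemma and its proof come from \cite[\S 2]{CMW}.

\begin{lemma}[Contraction]\label{lem:flow}
There is a complete $C^1$ flow $\phi_t$ on $X$ that commutes with $\Ga$, has speed at most $\delta$, and satisfies $\Jac_k\phi_t\le e^{-ct}$ for $t\ge0$.
\end{lemma}

\begin{proof}
Let $\norm{\mu_x}=\int e^{-\delta B_\theta(x)}d\mu_o(\theta)$ be the total mass, and consider the $\Ga$--invariant function $f(x)=-\log\norm{\mu_x}$. The bounds on $B_\theta$ allow us to differentiate twice under the integral. Thus $f$ is $C^2$ and, with $\nu_x=\mu_x/\norm{\mu_x}$,
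\[
df=\delta\int dB_\theta\,d\nu_x,\qquad
\nabla df=\delta\int\bigl(\nabla dB_\theta-\delta\,dB_\theta\otimes dB_\theta\bigr)d\nu_x+df\otimes df .
\]
On any $k$--plane, the trace of $\nabla dB_\theta$ is at least $\tau_k$ for $\theta\in\supp\mu_o$, that of $dB_\theta\otimes dB_\theta$ is at most $1$, and that of $df\otimes df$ is nonnegative. Hence $\tr_k\nabla df\ge c$.

The field $Y=-\nabla f$ is $C^1$ and $\Ga$--invariant, and $\norm{Y}\le\delta$, so it generates a complete flow $\phi_t$. Given a $k$--frame $e_1,\dots,e_k$, the vectors $e_i(t)=d\phi_t(e_i)$ satisfy $\frac{D}{dt}e_i(t)=\nabla_{e_i(t)}Y$. If $P_t$ is their span, it follows that
\[
\frac{d}{dt}\log\norm{e_1(t)\wedge\dots\wedge e_k(t)}=-\tr\bigl(\nabla df|_{P_t}\bigr)\le-c .
\]
Integrating in $t$ gives the estimate.
\end{proof}

We also write $\phi_t$ for the induced flow on $M$.

\section{Homological dimension}\label{sec:hom}

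Fix $\eps>0$, and put $r=\eps/5$ and $X_\eps=\pi^{-1}(M_\eps)$. All metric balls are open, and $\Hk$ denotes $k$--dimensional Hausdorff measure.

\subsection{Random radii}

\begin{lemma}[Few Values]\label{lem:radii}
There is $\eta>0$ with the following property. For every $E\subset M$ with $\Hk(E)<\eta$, there are a map $q\colon M\to M$ with $d(x,q(x))<2r$ for all $x$, and open sets $U_j$ covering $E$, such that $q$ takes at most $k$ values on each $U_j$.
\end{lemma}

\begin{proof}
Let $p_1,p_2,\dots$ be a maximal set of points of $M$ at mutual distances at least $r$, so that the balls $B(p_i,r)$ cover $M$. A ball of radius $3r$ contains at most $N=N(n,a,r)$ of the $p_i$. Indeed, these points lift into a ball of radius $3r$ in $X$, where they are the centers of disjoint balls of radius $r/2$ inside a ball of radius $4r$. Their number is therefore bounded by volume comparison in $X$.

By the definition of $\Hk$, we can choose $\eta$ so that every $E$ with $\Hk(E)<\eta$ is covered by countably many balls $U_j=B(y_j,\rho_j)$ with
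\begin{equation}\label{eq:sum}
\sum_j(2N\rho_j/r)^k<1 .
\end{equation}
In particular $\rho_j<r$.

Choose radii $r_i\in[r,2r]$ independently and uniformly. Say that $i$ \textbf{cuts} $U_j$ if $|d(y_j,p_i)-r_i|<\rho_j$. This has probability at most $2\rho_j/r$, and it requires $d(y_j,p_i)<3r$, which holds for at most $N$ indices $i$. By independence, $U_j$ is cut by $k$ or more indices with probability at most $N^k(2\rho_j/r)^k$. By \eqref{eq:sum}, we can therefore fix the radii so that every $U_j$ is cut by at most $k-1$ indices.

Define $q(x)=p_i$, where $i$ is the least index with $x\in B(p_i,r_i)$. Suppose that $q$ takes the value $p_i$ on $U_j$ and that $i$ does not cut $U_j$. Then $B(p_i,r_i)$ contains all of $U_j$, and $i$ is the least index with this property. So at most one value of $q$ on $U_j$ comes from an index that does not cut $U_j$, and there are at most $k$ values in all.
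\end{proof}

\subsection{Rounding a chain}

Let $C_*(X)$ be the integral singular chain complex. The homology of $M$ with coefficients in $\V$ is that of $V\otimes_\Ga C_*(X)$, and the homology of $M_\eps$ is that of the subcomplex $V\otimes_\Ga C_*(X_\eps)$. As $X$ is contractible and $\Ga$ acts freely, $C_*(X)$ is a free $\Z\Ga$--resolution of $\Z$. Hence every equivariant chain map $C_*(X)\to C_*(X)$ that preserves the augmentation is equivariantly chain homotopic to the identity \cite[Ch I, Lemma 7.4]{Bro}. For this reason the discontinuity of $q$ does no harm.

\begin{lemma}[Rounding]\label{lem:round}
Let $q\colon M\to M$ be any map with $d(x,q(x))<2r$ for all $x$. There is an equivariant chain map $\Phi\colon C_*(X)\to C_*(X)$, equivariantly chain homotopic to the identity, such that $\Phi(\sigma)\in C_*(X_\eps)$ whenever the simplex $\sigma$ has diameter at most $r$ and $q\circ\pi$ takes the same value at two of its vertices.
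\end{lemma}

\begin{proof}
Let $A_*$ be the oriented chain complex of the abstract simplex with vertex set $X$. It is generated by symbols $[x_0,\dots,x_m]$ that are alternating in their entries and are zero when two entries agree. Since $\Ga$ is torsion-free and acts freely on $X$, it acts freely on the nonempty finite subsets of $X$. So each $A_m$ is a free $\Z\Ga$--module.

There is an equivariant chain map $S\colon A_*\to C_*(X)$ such that $S[x]=x$ and $S[x_0,\dots,x_m]$ is supported in the convex hull of the $x_i$. Indeed, by induction on $m$, the reduced cycle $S\partial[x_0,\dots,x_m]$ lies in this hull, which is contractible. We fill it there for each element of a $\Z\Ga$--basis, and extend equivariantly.

By making a choice on each orbit, lift $q$ to an equivariant map $x\mapsto\hat x$ of $X$ with $d(x,\hat x)<2r$. For a singular simplex $\sigma$ with vertices $x_0,\dots,x_m$, put
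\[
\Phi(\sigma)=S[\hat x_0,\dots,\hat x_m].
\]
This is an equivariant chain map preserving the augmentation, so it is equivariantly chain homotopic to the identity.

Now suppose that $\sigma$ has diameter at most $r$ and that $q(\pi x_i)=q(\pi x_j)$ with $i\ne j$. Then $\hat x_j=\ga\hat x_i$ for some $\ga\in\Ga$. If $\ga=1$, then $\Phi(\sigma)=0$. Suppose $\ga\ne1$. The points $\hat x_0,\dots,\hat x_m$ are at mutual distances less than $5r=\eps$, and balls in $X$ are convex. So every $x$ in their convex hull satisfies
\[
d(x,\ga x)\le d(x,\hat x_j)+d(\hat x_i,x)<2\eps .
\]
Thus $\injrad(\pi x)<\eps$, and $\Phi(\sigma)$ is supported in $X_\eps$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

\begin{proof}
Represent $\alpha\in H_k(M;\V)$ by a finite cycle $\sum_iv_i\otimes\sigma_i$ with smooth simplices $\sigma_i\colon\Delta^k\to X$. This is possible because the smooth chains also form a free resolution of $\Z$. For every $t\ge0$, the cycle $z_t=\sum_iv_i\otimes(\phi_t\circ\sigma_i)$ represents $\alpha$. Let $E_t\subset M$ be the union of the projections of its simplices. By the area formula and Lemma \ref{lem:flow},
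\[
\Hk(E_t)\le\sum_i\vol(\phi_t\circ\sigma_i)\le e^{-ct}\sum_i\vol(\sigma_i).
\]
Fix $t$ so that $\Hk(E_t)<\eta$. Take $q$ and $U_j$ from Lemma \ref{lem:radii}, and $\Phi$ from Lemma \ref{lem:round}.

Subdivide $z_t$ barycentrically until each simplex has diameter at most $r$ and projects into a single $U_j$, and call the resulting cycle $z$. Each simplex of $z$ has $k+1$ vertices, on which $q\circ\pi$ takes at most $k$ values. By Lemma \ref{lem:round}, the cycle $(1\otimes\Phi)(z)$ lies in $V\otimes_\Ga C_k(X_\eps)$, and it still represents $\alpha$.
\end{proof}

\section{Cohomological Dimension}\label{sec:co}

In cohomology, a finite cycle is replaced by the whole $k$--skeleton of $M$. We make its volume small by flowing distant points for longer times.

\subsection{Proof of Theorem \ref{thm:co}}

\begin{proof}
Let $\Sigma$ be the $k$--skeleton of a locally finite smooth triangulation of $M$. Given a smooth function $w\colon M\to(0,1]$, put $T=-c^{-1}\log w$ and $F(x)=\phi_{T(x)}(x)$. The map $F$ is $C^1$ and homotopic to the identity, and $dF(e)=d\phi_{T(x)}\bigl(e+dT(e)Y\bigr)$ for $e\in T_xM$. Every $k$--plane has an orthonormal basis with $dT(e_i)=0$ for $i\ge2$, so Lemma \ref{lem:flow} gives
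\[
\Jac_kF\le e^{-cT}\bigl(1+\delta\norm{dT}\bigr)=w+\tfrac{\delta}{c}\norm{dw}.
\]
Take $w=\sum_is_i\chi_i$, where $\{\chi_i\}$ is a locally finite smooth partition of unity with compact supports and $0<s_i\le1$. Each function $\chi_i+\frac\delta c\norm{d\chi_i}$ has finite integral over $\Sigma$. So if the $s_i$ are small enough, the area formula gives $\Hk(F(\Sigma))<\eta$. Take $q$, $U_j$ and $\Phi$ from Lemmas \ref{lem:radii} and \ref{lem:round} for $E=F(\Sigma)$, and let $W=\bigcup_jU_j$.

Suppose that $\beta\in H^k(M;\V)$ restricts to zero on $M_\eps$. Then $\beta$ is represented by a cocycle $b\in\mathrm{Hom}_\Ga(C_k(X),V)$ vanishing on $C_k(X_\eps)$. The cocycle $b\circ\Phi$ also represents $\beta$. It vanishes on every $k$--simplex that has diameter at most $r$ and projects into a single $U_j$. By the small simplices theorem \cite[Prop 2.21]{Hat}, simplices meeting these two conditions compute the cohomology of $W$, so $\beta|_W=0$.

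The inclusion $\Sigma\subset M$ is homotopic to $F|_\Sigma$, whose image lies in $W$. Hence $\beta|_\Sigma=0$. Restriction to the $k$--skeleton is injective in degree $k$, so $\beta=0$.
\end{proof}

\subsection{Proof of Corollary \ref{cor:dim}}

\begin{proof}
For small $\eps$, the set $M_\eps$ is empty in the first case. In the second case, the Margulis lemma shows that each of its components is a tube homotopy equivalent to a circle \cite[\S 10]{BGS}. Either way, $H^k(M_\eps;\V)=0$ for $k\ge2$. Also $j_X(\Ga)\ge2$, because $\nabla B_\theta$ lies in the kernel of $\nabla dB_\theta$. By Theorem \ref{thm:co}, $H^k(\Ga;V)=H^k(M;\V)=0$ for all $V$ and all $k\ge j_X(\Ga)$. Finally, $\hd_R(\Ga)\le\cd(\Ga)$ holds for every group.
\end{proof}

\begin{remark}
Suppose that the curvature is at most $-1$, so that $\tau_k\ge k-1$, and that the critical exponent $\delta(\Ga)$ is positive. Patterson's construction gives a $\delta(\Ga)$--conformal density, whence $j_X(\Ga)\le\lfloor\delta(\Ga)\rfloor+2$. For groups without parabolics, Corollary \ref{cor:dim} then gives $\cd(\Ga)\le\delta(\Ga)+1$, the inequality conjectured for Kleinian groups in \cite[Conj 1.4]{Kap}. We do not address that conjecture for groups with parabolics, or its equality case.
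\end{remark}

\begin{thebibliography}{LLNR22}

\bibitem[ABN08]{ABN} I. Abraham, Y. Bartal and O. Neiman, \emph{Embedding metric spaces in their intrinsic dimension}, Proc. 19th ACM--SIAM Symposium on Discrete Algorithms, 2008.

\bibitem[Alp22]{Alp} H. Alpert, \emph{Simplicial volume and 0-strata of separating filtrations}, arXiv:2211.06362.

\bibitem[BCG99]{BCG} G. Besson, G. Courtois and S. Gallot, \emph{Lemme de Schwarz r\'eel et applications g\'eom\'etriques}, Acta Math. 183 (1999).

\bibitem[BGS85]{BGS} W. Ballmann, M. Gromov and V. Schroeder, \emph{Manifolds of nonpositive curvature}, Birkh\"auser, 1985.

\bibitem[Bro82]{Bro} K. S. Brown, \emph{Cohomology of groups}, Springer, 1982.

\bibitem[CFM16]{CFM} C. Connell, B. Farb and D. B. McReynolds, \emph{A vanishing theorem for the homology of discrete subgroups of $\mathrm{Sp}(n,1)$ and $\mathrm{F}_4^{-20}$}, J. Lond. Math. Soc. 94 (2016).

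\bibitem[CMW23]{CMW} C. Connell, D. B. McReynolds and S. Wang, \emph{The natural flow and the critical exponent}, arXiv:2302.12665.

\bibitem[Gro99]{Gro} M. Gromov, \emph{Metric structures for Riemannian and non-Riemannian spaces}, Birkh\"auser, 1999.

\bibitem[Hat02]{Hat} A. Hatcher, \emph{Algebraic topology}, Cambridge University Press, 2002.

\bibitem[HI77]{HI} E. Heintze and H.-C. Im Hof, \emph{Geometry of horospheres}, J. Differential Geom. 12 (1977).

\bibitem[Kap09]{Kap} M. Kapovich, \emph{Homological dimension and critical exponent of Kleinian groups}, Geom. Funct. Anal. 18 (2009); arXiv:math/0701797.

\bibitem[LLNR22]{LLNR} Y. Liokumovich, B. Lishak, A. Nabutovsky and R. Rotman, \emph{Filling metric spaces}, Duke Math. J. 171 (2022); arXiv:1905.06522.

\bibitem[NN12]{NN} A. Naor and O. Neiman, \emph{Assouad's theorem with dimension independent of the snowflaking}, Rev. Mat. Iberoam. 28 (2012); arXiv:1012.2307.

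\bibitem[Pap20]{Pap} P. Papasoglu, \emph{Uryson width and volume}, Geom. Funct. Anal. 30 (2020); arXiv:1909.03738.

\end{thebibliography}

\end{document}
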